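\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\LL}{\mathcal L}

\title{Constant-factor approximation of length-weighted inversion distances between genomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Short inversions are observed more often than long ones in bacterial genomes, and this has led to distances in which each inversion is weighted according to its length. In the basic case, where the weight equals the length, the best approximation ratio known for $n$ regions has been $O(\log n)$ since 2004. In this paper we give a deterministic polynomial-time algorithm with a constant ratio. One absolute constant serves for every superadditive weight function, including $\ell^\alpha$ for all $\alpha\ge1$, with or without an upper limit on the length $\ell$. The genomes may be linear or circular, and signed or unsigned. The proof shows that any sequence of inversions can be put, at a constant-factor loss, into a normal form that can be optimized by dynamic programming.
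\end{abstract}

\noindent\textbf{\textit{Keywords:}} bacterial genomics, inversion distance, length-weighted reversals, approximation algorithms

\noindent\textbf{\textit{AMS subject classification:}} 68W25, 68R05, 92D15, 20B40

\tableofcontents

\section{Introduction}

Related bacteria often carry the same genomic regions in different orders, and much of the difference is caused by inversions. The least number of inversions separating two genomes is a classical measure of evolutionary distance, and for signed genomes it can be computed in polynomial time \citep{HP}. This measure treats all inversions alike, whereas the data indicate that short inversions are more common than long ones \citep{Darling}.

\citet{EGTF} approached this discrepancy through group theory. They studied circular genomes under inversions of two adjacent regions (see also \citealp{Jerrum}). They presented this as a tractable case of a more realistic model, in which each inversion has a weight depending on its length and the distance is the least total weight. They left open how distances in the general model could be found.

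The algorithmic study of weighted inversions began with \citet{PS}, who obtained an $O(\log^2 n)$-approximation when the weight equals the length. \citet{Bender}, in work first presented in 2004, considered the weights $\ell^\alpha$. They obtained the ratio $O(\log n)$ for $1\le\alpha<2$, and a constant ratio for $\alpha\ge2$, where two-region inversions are already nearly optimal. Signed and circular genomes were treated by \citet{Swidan}, and upper limits on the length by \citet{Nguyen}. As far as we know, the logarithmic ratios have not been improved. Recently \citet{Kozma} showed that the largest distance for $\alpha=1$ has order $n\log^2n$, and remarked on how little is known about sorting a given input optimally.

We show that the weighted distance, together with a sequence of inversions, can be approximated within an absolute constant factor in polynomial time (Theorem~\ref{thm:main}). This holds for every positive weight function satisfying $\omega(a+b)\ge\omega(a)+\omega(b)$ and $\omega(2)<\infty$. Infinite weights are allowed, and express that long inversions are forbidden.

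We first describe the model and reduce circular genomes to linear ones (Section~\ref{s:systems}). The main body of the paper (Section~\ref{s:main}) establishes the normal form, in which each genome is transformed into a common intermediate arrangement by a modified merge sort. Section~\ref{s:implementation} gives the algorithm, and Section~\ref{s:general} extends it to all superadditive weights.

Several ingredients have antecedents. Lemma~\ref{l:entropy} adapts the multiscale entropy potential of \citet{Kozma}, a relative of that of \citet{Floyd}; our version is attached to individual regions and vanishes at the target. The merging routine is of the kind used by \citet{DD}. The decomposition into calm and rough intervals is modelled on the stopping-time constructions of \citet{DS}, and the combination of shifted grids with dynamic programming follows \citet{Arora}.

\section{Weighted inversion systems}\label{s:systems}

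\subsection{Arrangements and weights}

A linear \emph{arrangement} of $n\ge2$ regions is a bijection $p$ assigning to each region $x$ a position $p(x)\in\{0,\dots,n-1\}$. An \emph{inversion} reverses a set $R$ of consecutive regions. Its \emph{length} is $|R|$, and its \emph{ends} are the two gaps bounding $R$, which we place at half-integer positions. In a signed arrangement each region also has a sign, which is changed by every inversion containing it. A \emph{scenario} from $p$ to $q$ is a sequence of inversions transforming $p$ into $q$.

A weight function $\omega$ takes values in $(0,\infty]$. The weight of a scenario is the sum of $\omega(|R|)$ over its inversions, and $d_\omega(p,q)$ is the least weight of a scenario from $p$ to $q$. We call $\omega$ \emph{superadditive} if $\omega(2)<\infty$ and $\omega(a+b)\ge\omega(a)+\omega(b)$ whenever $a+b\le n$.

Most of our work concerns the weights
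\[
\omega_t(\ell)=\ell\min(\ell,t),\qquad t=1,2,\dots.
\]
Thus $\omega_1$ is the length. A \emph{standard} weight is a finite, non-zero, non-negative linear combination of the $\omega_t$.

Two adjacent blocks can be interchanged, preserving their internal orders and signs, by inverting each block and then their union. We call this an \emph{exchange}. All constants in $O(\cdot)$ are absolute.

\subsection{Skipping scales: an illustrative example}\label{s:example}

Take the weight $\omega_1$ and $n=b^2$, with $b$ a power of two. Suppose that every $b$th region is a stray that belongs at the right end of the genome. Suppose also that the strays are in the correct relative order, as are the other regions.

Merge sort spends $\Theta(n)$ at each of its top $\log_2b$ levels, because the strays of each left half must pass over the corresponding right half. It is better to travel once from left to right, carrying the strays collected so far as a single block. This block never has more than $b$ regions, so each of the $b$ steps costs $O(b)$, and the total is $O(n)$. A constant-factor algorithm must therefore be able to replace many levels of merging by one journey. It must also reorder the regions it carries at an acceptable cost.

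\subsection{Circular permutations}

For circular genomes the positions are taken modulo $n$ and inversions act on arcs. As in \citet{EGTF}, the distance is minimized over the $2n$ frames of reference obtained by rotating and reflecting the target. (A reflection changes all signs.) Those authors showed that cutting the circle can increase the distance. The increase can, however, be kept to a constant factor.

\begin{lemma}\label{l:circle}
Let $\omega$ be superadditive. For any two circular genomes, signed or unsigned, some choice of frame and cut gives a linear distance at most a constant times the circular distance.
\end{lemma}
\begin{proof}
Take an optimal frame and scenario, and cut at a uniformly random gap. An inversion of length $\ell\ge2$ has the cut in its interior with probability less than $\ell/n$. In that case it consists of a prefix and a suffix of the line. Rotate the line by carrying the shorter of these to the other end, exchanging it with successive blocks of at most $\lceil\ell/2\rceil$ regions. Perform the inversion, and rotate back in the same way. This takes $O(n/\ell)$ inversions of length at most $\ell$. Hence the expected weight of simulating each inversion is $O(\omega(\ell))$.
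\end{proof}

\section{The weighted inversion distance problem for linear genomes}\label{s:main}

In this section $p$ and $q$ are unsigned linear arrangements. We fix $t$ and write $g(\ell)=\min(\ell,t)$ and $\omega=\omega_t$. Note that
\[
c\,\omega(\ell)\le\omega(c\ell)\le c^2\omega(\ell)\qquad(c\ge1).
\]
None of the scenarios we construct will depend on $t$.

Let $N=2^L$ satisfy $n\le N<2n$. We pad both arrangements with a fixed region at every integer outside $[0,n)$. Deleting the padding from a scenario does not increase its weight.

Fix any scenario from $p$ to $q$ acting within $[0,N)$. We call it the \emph{guide}, and denote its weight by $D$. The guide is used only in the analysis. Our aim is to show that some scenario of a very restricted form has weight $O(N+D)$.

Section~\ref{s:calm} identifies the places and scales at which the guide does little, and Section~\ref{s:orient} removes changes of direction. In Sections~\ref{s:morton} and~\ref{s:merge} we define the intermediate arrangement and bound the cost of merging towards it. Section~\ref{s:sweep} generalizes the journey of Section~\ref{s:example}, and Section~\ref{s:plan} uses the guide to decide where such journeys should be made.

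\subsection{Quiet regions and calm intervals}\label{s:calm}

Put $\eta=1/100$. For $k\ge0$, let $a_k(x)$ be the total length of those inversions of the guide that contain $x$ and have length at most $2^k$.

\begin{definition}
A region $x$ is \emph{$k$-quiet} if
\begin{enumerate}
\item[(a)] $a_k(x)\le\eta2^k$, and
\item[(b)] whenever the guide performs an inversion of length greater than $2^k$, the region $x$ is at distance more than $2^{k+1}$ from both of its ends.
\end{enumerate}
\end{definition}
This notion is unchanged if the guide is run backwards.

\begin{lemma}\label{l:quiet}
One has $\sum_{k\ge0}g(2^k)\,\bigl|\{x: x\text{ is not $k$-quiet}\}\bigr|=O(D)$.
\end{lemma}
\begin{proof}
An inversion $R$ causes at most $8\cdot2^k$ failures of (b) at each level with $2^k<|R|$. Their contribution is at most $16\,\omega(|R|)$.

For (a), put $b(x)=\sum_{R\ni x}g(|R|)$, so that $\sum_xb(x)=D$. If $2^k\le t$ then $a_k(x)\le b(x)$, and failure requires $2^k<b(x)/\eta$. These levels contribute at most $2b(x)/\eta$ for the region $x$. The remaining levels contribute at most
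\[
\sum_{2^k>t}\frac{t\,a_k(x)}{\eta2^k}
\le\frac{2t}{\eta}\sum_{R\ni x}\frac{|R|}{\max(|R|,t)}
=\frac{2b(x)}{\eta}.\qedhere
\]
\end{proof}

Choose \emph{shifts} $\theta,\theta'\in\{0,\dots,N-1\}$. A \emph{$p$-interval of level $k$} is the set of the $2^k$ regions sharing a value of $\lfloor(p(x)+\theta)/2^k\rfloor$. We also identify it with its set of positions. The $q$-intervals are defined in the same way from $q(x)+\theta'$. Intervals of either kind are nested, and we speak of their halves, parents, ancestors and descendants.

\begin{definition}
The \emph{quiet regions} of an interval $K$ of level $k$ are its $k$-quiet regions. The interval is \emph{calm} if $k\ge1$ and all but at most $\eta|K|$ of its regions are quiet. Otherwise it is \emph{rough}.
\end{definition}

In particular all singletons are rough. For any shift, Lemma~\ref{l:quiet} gives
\begin{equation}\label{e:rough}
\sum_{\text{rough }J\subseteq(-N,2N)}\omega(|J|)=O(N+D).
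\end{equation}

The next lemma says that the quiet regions of a calm interval move almost rigidly.

\begin{lemma}\label{l:rigid}
The following hold.
\begin{enumerate}
\item[\upshape(i)] Let $\LL$ be a set of steps of the guide, each containing both $x$ and $y$. Let $a(x)$ and $a(y)$ be the total lengths of the other inversions containing $x$ and $y$ respectively. Then the sets of regions strictly between $x$ and $y$ at any two times have symmetric difference of size at most $a(x)+a(y)$. If the distance between $x$ and $y$ ever exceeds $2(a(x)+a(y))$, then $p$ and $q$ order them alike exactly when $|\LL|$ is even.
\item[\upshape(ii)] All quiet regions of a calm interval $K$ lie in the same set $\LL(K)$ of inversions of length greater than $|K|$.
\item[\upshape(iii)] If $K$ and its parent $K'$ are calm, then $\LL(K)=\LL(K')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) An inversion $R$ containing both or neither of $x,y$ preserves the set between them. If it contains just one of them, it changes that set in $|R|-1$ elements. This proves the first claim. Under the further hypothesis, the distance always exceeds $a(x)+a(y)$, so no inversion outside $\LL$ is long enough to contain both regions. Their order changes precisely when an inversion contains both.

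(ii) Let $x,y$ be quiet in $K$, and run the guide backwards if $K$ is a $q$-interval. Consider the first inversion longer than $|K|$ that contains just one of them. By the argument for (i), their distance at that moment is less than $(1+2\eta)|K|$. An end of the inversion lies between them, contradicting (b).

(iii) Let $K$ have level $k$. Since $3\eta<1$, some $x\in K$ is both $k$-quiet and $(k+1)$-quiet. As $a_{k+1}(x)<2^k$, no inversion containing $x$ has length in $(2^k,2^{k+1}]$.
\end{proof}

\subsection{Orienting the arrangements}\label{s:orient}

Call a $p$-interval \emph{unshifted} if it is defined with $\theta=0$. A \emph{cross pair} of an unshifted interval $H$, with $|H|\ge2$, consists of one region from each half. Put $\varepsilon(H)=1$ if $p$ and $q$ order at least half of the cross pairs alike, and $\varepsilon(H)=-1$ otherwise. We say that $(p,q)$ is \emph{oriented} if $\varepsilon(H)=1$ for every $H$. This is automatic for $H\not\subseteq[0,N)$.

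\begin{lemma}\label{l:orient}
The following hold.
\begin{enumerate}
\item[\upshape(i)] From $p$ and $q$ alone one can compute, in polynomial time, a scenario within $[0,N)$ of weight $O(N+D)$ taking $p$ to an arrangement $p'$ with $(p',q)$ oriented.
\item[\upshape(ii)] If $(p,q)$ is oriented then, for any guide and shifts, $|\LL(I)|$ is even for every calm $p$-interval or $q$-interval $I$ with $|I|\ge8$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I$ be calm, of size $w$. Let $H$ be an unshifted interval with $|H|\ge\max(2,w/4)$, all but at most $3\eta w$ of whose regions are quiet regions of $I$. The fraction of cross pairs that involve an exceptional region, or are at distance at most $4\eta w$ in $p$, is at most
\[
\frac{3\eta w}{w/8}+\frac{(4\eta w)^2}{(w/8)^2}=24\eta+1024\eta^2<\frac12.
\]
Lemma~\ref{l:rigid} determines the order of every other cross pair, and gives
\begin{equation}\label{e:sign}
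\varepsilon(H)=(-1)^{|\LL(I)|}.
\end{equation}

(i) Compute all the signs $\varepsilon(H)$. Then go through the sets $H\subseteq[0,N)$ with $|H|\ge2$ from largest to smallest, inverting $H$ if its sign differs from that of its parent. Each $H$ remains consecutive, and its halves finish in their original order exactly when $\varepsilon(H)=1$. The result is therefore oriented. If $H$ and its parent are calm, their signs agree by \eqref{e:sign} and Lemma~\ref{l:rigid}(iii). So each inverted interval is rough or has a rough parent, and \eqref{e:rough} bounds the weight.

(ii) There are at least $(1-\eta)w$ quiet regions in $I$, and by Lemma~\ref{l:rigid} they span at most $(1+2\eta)w$ positions in $p$. This span contains an unshifted interval $H$ of size $w/4$, to which \eqref{e:sign} applies.
\end{proof}

For the rest of this section we assume that $(p,q)$ is oriented.

\subsection{The intermediate arrangement}\label{s:morton}

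For distinct regions $x,y$, let $k_p$ be the least level at which they share a $p$-interval, or $\infty$ if there is none. Define $k_q$ similarly. Let $\sigma$ order $x,y$ as $p$ does if $k_p\ge k_q$, and as $q$ does otherwise. This is the total order of \citet{Morton} on the points $(p(x)+\theta,q(x)+\theta')$, obtained by traversing a quadtree.

A \emph{cell of level $k$} is the intersection of a $p$-interval and a $q$-interval of level $k$. We use three immediate properties of $\sigma$.
\begin{enumerate}
\item[(Z1)] If $p$ and $q$ order a pair alike, then $\sigma$ orders it in the same way.
\item[(Z2)] Every cell is consecutive in $\sigma$.
\item[(Z3)] Two regions in the same $p$-interval of level $k$, but different $q$-intervals of level $k$, are ordered as in $q$. The same holds with $p$ and $q$ interchanged.
\end{enumerate}

By (Z1), $\sigma$ is an arrangement fixing the padding. To transform $p$ into $\sigma$ it suffices to sort the \emph{root}, by which we mean the $p$-interval $[-\theta,2N-\theta)$. Properties (Z1)--(Z3) and the conclusion of Lemma~\ref{l:orient}(ii) are symmetric in $p$ and $q$, so the same arguments will transform $q$ into $\sigma$. From now on ``interval'' means $p$-interval.

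\subsection{The cost of merging}\label{s:merge}

We need a measure of how far the neighbours of a region are dispersed. Put
\[
Z_k(x)=\sum_y\exp\Bigl(-\frac{|p(x)-p(y)|+|q(x)-q(y)|}{2^k}\Bigr),
\qquad
\psi_k(x)=\max\Bigl(0,\ln\frac{2^k}{Z_k(x)}\Bigr),
\]
where $y$ runs over all regions, including $x$ and the padding. For an interval $K$ of level $k+1$ and a subset $S\subseteq K$, define
\[
\Phi_K(S)=\begin{cases}t\sum_{x\in S}\psi_k(x)&\text{if }|K|>t,\\0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{l:entropy}
The sum of $\Phi_K(K)$ over all intervals $K$ of positive level is $O(D)$.
\end{lemma}
\begin{proof}
Fix $w=2^k$. For any locally finite set $Y$ in the plane and any point $v$,
\begin{equation}\label{e:packing}
\sum_{u\in Y}\frac{e^{-\|u-v\|_1/(2w)}}{\sum_{z\in Y}e^{-\|u-z\|_1/w}}=O(1).
\end{equation}
To see this, tile the plane by squares of side $w$. If a square contains $m$ points of $Y$, each has denominator at least $e^{-2}m$. A square at distance $\delta$ from $v$ therefore contributes at most $e^{2-\delta/(2w)}$, and these bounds have bounded sum.

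Now replace $p$, in the definition of $\psi_k$, by the successive arrangements of the guide. At the end we have
\[
Z_k(x)=\sum_{j\in\mathbb Z}e^{-2|j|/w}=\coth(1/w)\ge w,
\]
and so $\psi_k=0$. Consider one inversion $R$, of length $\ell$. Let $\kappa(x,y)$ and $\kappa'(x,y)$ be the summands of $Z_k(x)$ before and after it, and put $Z(x)=\sum_y\kappa(x,y)$. The summands differ only for \emph{separated} pairs, meaning those with just one member in $R$. Since $\ln u\le u-1$, the decrease in $\sum_x\psi_k(x)$ is at most
\[
E=\sum_{(x,y)\text{ separated}}\frac{\max(0,\kappa'(x,y)-\kappa(x,y))}{Z(x)}.
\]

If $\ell\le w$, then $\kappa'-\kappa\le(e^{\ell/w}-1)\kappa\le2(\ell/w)\kappa$. For each $x\in R$ we have $\sum_y\kappa(x,y)/Z(x)=1$, and for each $y\in R$ we have $\sum_x\kappa(x,y)/Z(x)=O(1)$ by \eqref{e:packing}. Hence $E=O(\ell^2/w)$.

If $\ell>w$, let $\delta(y)$ be the distance from $y$ to the nearest end of $R$. For a separated pair,
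\[
\kappa'(x,y)\le e^{-\delta(y)/(2w)}\kappa'(x,y)^{1/2}.
\]
Fix $y$, and let $Y$ be whichever of $R$ and its complement does not contain $y$. For $x\in Y$ we have $Z(x)\ge\sum_{z\in Y}\kappa'(x,z)$. By \eqref{e:packing}, applied in the new arrangement, $E=O(\sum_ye^{-\delta(y)/(2w)})=O(w)$.

Thus the inversion decreases $\sum_K\Phi_K(K)$ by at most a constant times
\[
t\sum_{2^k>t/2}\min(2^k,\ell^2/2^k)=O(\min(t\ell,\ell^2))=O(\omega(\ell)).
\]
Summing over the guide completes the proof.
\end{proof}

We \emph{merge} two adjacent lists, each sorted by an order $\tau$, as follows. If either is empty there is nothing to do. Otherwise, call a maximal segment of the desired output that comes from a single list a \emph{run}, and take a run containing a median. Write the lists as $A^-A^0A^+$ and $B^-B^0B^+$. Here one of $A^0,B^0$ is that run, the other is empty, and the signs indicate the parts preceding and following it in $\tau$. A bounded number of exchanges gives $A^-B^-A^0B^0A^+B^+$. Now merge $A^-B^-$ and $A^+B^+$ recursively.

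\begin{lemma}\label{l:merge}
Let $K$ have level $k+1$ and halves $K_1,K_2$, and let $S\subseteq K$. Suppose that the cells of level $k$ in $K$ are consecutive in $\tau$. Then merging the sorted lists $S\cap K_1$ and $S\cap K_2$ has weight $O(\omega(|S|)+\Phi_K(S))$.
\end{lemma}
\begin{proof}
Put $m=|S|$ and $w=2^k$. The subproblems at depth $i$ are disjoint and have size at most $m/2^i$. The squared lengths of the inversions therefore sum to $O(m^2)$, which settles the case $m\le t$.

Suppose that $m>t$, so that $|K|>t$. It suffices to show that the total length is $O(m+\sum_{x\in S}\psi_k(x))$. Let $m_x$ be the number of members of $S$ in the level-$k$ cell of $x$. The run of $x$ has at least $m_x$ members and is never divided. So $x$ occurs at no more than $1+\log_2(m/m_x)$ depths.

Summing over the cells $C$ of level $k$ in $K$, we have
\[
\sum_{x\in S}\frac{Z_k(x)}{m_x}\le\sum_C\max_{x\in C}Z_k(x)=O(w).
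\]
Indeed, these cells lie in two columns of squares of side $w$. A region at distance $\delta$ from $K$ in $p$ thus contributes $O(e^{-\delta/w})$ to the middle sum, and the regions have distinct integer positions. By concavity of the logarithm,
\[
\sum_{x\in S}\Bigl(\ln\frac m{m_x}-\ln\frac w{Z_k(x)}\Bigr)
\le m\ln\Bigl(\sum_{x\in S}\frac{Z_k(x)}{w\,m_x}\Bigr)\le O(m).
\]
Hence $\sum_{x\in S}\ln(m/m_x)\le\sum_{x\in S}\psi_k(x)+O(m)$, as required.
\end{proof}

\subsection{Sweeps}\label{s:sweep}

Let an interval $M$ be partitioned into smaller intervals, called \emph{leaves}, each already sorted by $\sigma$. Let $\tau$ be a cyclic rotation of the order $\sigma$ on $M$. The \emph{target} $\tau(x)$ of a region is the position it would occupy if $M$ were sorted by $\tau$. The \emph{flow} at a gap is the number of regions of $M$ that start to its left and have targets to its right. Equally many must cross the gap in the other direction.

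For a gap of $M$, let $K_1,\dots,K_r$ be the maximal intervals of $M$ lying to its left, listed from left to right. The \emph{packet} $P_i$ consists of the regions of $K_i$ with targets to the right of the gap, sorted by $\tau$; it may be empty. The \emph{rightward train} at the gap is the list $P_1\cdots P_r$. The \emph{leftward train} $Q_1\cdots Q_s$ is defined symmetrically, with its packets also listed from left to right. The size of each train equals the flow.

A \emph{sweep} sorts $M$ in five stages.
\begin{enumerate}
\item Sort each leaf $J$ by $\tau$, using at most one exchange. Write it as $J^-J^0J^+$, according as the targets lie to the left of $J$, in $J$, or to the right of $J$.

\item Visit the leaves from left to right. On arrival at $J$, the rightward train of its left end stands immediately before it. Write $P_i=A_iP_i'$, where $A_i$ is the part with targets in $J$, and rearrange
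\[
P_1\cdots P_r\;J^-J^0J^+\ \longrightarrow\ A_1\cdots A_rJ^-J^0\;P_1'\cdots P_r'J^+.
\]
This takes one exchange for each non-empty $A_i$, and one more. Regard $J^+$ as the packet of $J$. While the last two packets belong to the halves of one interval, merge them, as in a binary counter. The result is the train of the right end of $J$.

\item Visit the leaves from right to left in the same way. Write $Q_i=Q_i'B_i$, where $B_i$ is the part with targets in $J$, and rearrange
\[
A_1\cdots A_rJ^-J^0\;Q_1\cdots Q_s\ \longrightarrow\ J^-Q_1'\cdots Q_s'\;A_1\cdots A_rJ^0B_1\cdots B_s.
\]
This takes one exchange for each non-empty $B_i$, and a bounded number more. Then merge the first two packets for as long as they belong to the halves of one interval.

\item The positions of $J$ now hold $A_1\cdots A_rJ^0B_1\cdots B_s$, which consists of all regions with targets in $J$. Merge outwards from $J^0$: for each proper ancestor $K\subseteq M$ of $J$, in increasing order, merge the current list with the adjacent block that came from the half of $K$ not containing $J$.

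\item Now $M$ is sorted by $\tau$. If $\tau\ne\sigma$, a \emph{closing exchange} sorts it by $\sigma$.
\end{enumerate}

The trains at a gap do not depend on the partition. Consequently the weight of stages 1--4 has the form
\begin{equation}\label{e:additive}
\sum_{\text{leaves }J}\gamma(M,\tau,J),
\end{equation}
where each term can be computed in polynomial time without knowing the other leaves.

Call a proper ancestor $K\subseteq M$ of a leaf $J$ \emph{active} for $J$ if it shares an end with $J$, or if its half not containing $J$ has a region with target in $J$. Let $h(J)$ be the number of active ancestors. By the \emph{cells of $M$} we mean the cells in $M$ whose level is at most that of $M$.

\begin{lemma}\label{l:sweep}
Suppose that the cells of $M$ are consecutive in $\tau$, and that the flow at each end of each leaf $J$ is at most $3|J|$. Then stages 1--4 have weight
\[
O\Bigl(\sum_J(1+h(J))\,\omega(|J|)+\sum_K\Phi_K(K)\Bigr),
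\]
where $J$ runs over the leaves and $K$ over the intervals in $M$ properly containing a leaf.
\end{lemma}
\begin{proof}
The work at $J$ consists of $O(1+h(J))$ exchanges and non-trivial merges, each involving $O(|J|)$ regions. Each merge has the form in Lemma~\ref{l:merge}. Its set $S$ consists of the regions of some $K$ whose targets lie to the right of $K$, or to the left of $K$, or in one given leaf of $K$. For fixed $K$ these sets are disjoint and each is merged at most once, so their terms $\Phi_K(S)$ sum to at most $\Phi_K(K)$.
\end{proof}

We can now define the normal form.

\begin{definition}
A \emph{plan} sorts an interval by $\sigma$. The plan for a singleton is empty. A plan for a larger interval $M$ is either a \emph{split}, consisting of plans for its halves followed by a merge, or consists of plans for the leaves of a partition of $M$ followed by a sweep.
\end{definition}

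\subsection{Finding a plan of nearly minimal weight}\label{s:plan}

Let $M$ be calm. Its \emph{calm tree} consists of those intervals $K\subseteq M$ that are calm together with all their ancestors in $M$. The maximal rough intervals in $M$ partition it, and their parents belong to the calm tree. We shall use them as leaves.

A region is \emph{good in $M$} if it is a quiet region of some $K$ in the calm tree. For such a region $x$, let $a(x)$ be the total length of the inversions outside $\LL(M)$ that contain it. Lemma~\ref{l:rigid}(iii) gives $\LL(K)=\LL(M)$, and so
\begin{equation}\label{e:good}
a(x)\le\eta|K|\quad\text{whenever $x$ is quiet in a member $K$ of the calm tree.}
\end{equation}

\begin{definition}
A rotation $\tau$ \emph{fits} $M$ if the cells of $M$ are consecutive in $\tau$ and, for every good $x$, at most $4a(x)$ regions of $M$ are ordered relative to $x$ differently by $p$ and by $\tau$.
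\end{definition}

The guide may remove a region from $M$ through its left end even though $\sigma$ places that region on the right. So $\sigma$ itself need not fit $M$. We overcome this by comparing three intervals and changing the frame of reference. Call an interval \emph{regular} if it has level at least $4$, and it and all its descendants in the next three levels are calm.

\begin{lemma}\label{l:frame}
The following hold.
\begin{enumerate}
\item[\upshape(i)] If the root is calm, then $\sigma$ fits it.
\item[\upshape(ii)] Every regular interval $I$ has an eighth $M$, independent of $\theta'$, which for each $\theta'$ is fitted by some rotation.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) No inversion of the guide is longer than the root. A good $x$ therefore changes order with at most $a(x)$ regions during the guide. Apply (Z1) and (Z2).

(ii) Put $m=|I|/8$, and consider the first, fourth and seventh eighths of $I$. All three have the set $\LL(I)$, whose size is even by Lemma~\ref{l:orient}(ii). Good regions from two different ones are more than $2m$ apart in $p$. By \eqref{e:good} and Lemma~\ref{l:rigid}(i), they have the same order in $q$ and are more than $m$ apart there.

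In each of the three eighths choose a good region minimizing $a$, and call these $x_1,x_2,x_3$ from left to right. Let $M$ be an eighth for which this minimum is largest. Let $x$ be good in $M$. For $x_i\notin M$, let $\Delta_i$ be the set of regions lying strictly between $x_i$ and $x$ in exactly one of $p,q$. Then
\[
|\Delta_i|\le a(x_i)+a(x)\le2a(x).
\]
We choose $\tau$, independently of $x$, so that each $y\in M$ ordered relative to $x$ differently by $p$ and $\tau$ lies in one of these two sets.

If $M$ contains $x_2$, take $\tau=\sigma$. By (Z1), $p$ and $q$ order $x,y$ differently. Hence $y\in\Delta_1$ if $p(y)<p(x)$, and $y\in\Delta_3$ otherwise.

If $M$ contains $x_3$, choose a boundary $z$ between $q$-intervals of size $m$, with $q(x_1)<z<q(x_2)$. Let $\tau$ list first the regions of $M$ with $q>z$, and then those with $q<z$, each group in the order $\sigma$. This is a rotation by (Z3), and it keeps the cells of $M$ consecutive. Note that $q(x)>q(x_2)>z$. There are two cases.
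\begin{itemize}
\item If $y$ precedes $x$ in $p$ and follows it in $\tau$, then (Z1) gives $q(y)<z$ or $q(y)>q(x)$. So $y$ lies between $x_2$ and $x$ in $p$ but not in $q$, and $y\in\Delta_2$.
\item If $y$ follows $x$ in $p$ and precedes it in $\tau$, then (Z1) gives $z<q(y)<q(x)$. So $y$ lies between $x_1$ and $x$ in $q$ but not in $p$, and $y\in\Delta_1$.
\end{itemize}
The case in which $M$ contains $x_1$ is the mirror image, with $q(x_2)<z<q(x_3)$.
\end{proof}

For an interval $J$ in the root, let $A(J)$ be its smallest ancestor in the root that contains $J$ within one of its two middle quarters. If there is none, let $A(J)$ be the root. Put $s(J)=\log_2(|A(J)|/|J|)$.

\begin{lemma}\label{l:active}
Fix $\theta$ and a calm interval $M$ in the root. Suppose that for each $\theta'$ a rotation fitting $M$ is given, and take the maximal rough intervals in $M$ as leaves. Then the flow at each end of a leaf $J$ is at most $3|J|$, and the average of $h(J)$ over $\theta'$ is at most $s(J)+4$.
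\end{lemma}
\begin{proof}
Let $x$ be quiet in a member $K$ of the calm tree. Suppose that $\lambda$ regions of $M$ precede $x$ in $p$ and follow it in $\tau$, and that $\rho$ do the reverse. Then
\begin{equation}\label{e:displacement}
\tau(x)-p(x)=\rho-\lambda,\qquad\lambda+\rho\le4\eta|K|.
\end{equation}
A region that crosses the gap just before $x$ from left to right is either one of the $\lambda$ regions, or has its target in $[p(x),\tau(x))$. So the flow there is at most $4\eta|K|$. Flows at neighbouring gaps differ by at most one. Taking $K$ to be the parent of $J$ bounds the flows at the ends of $J$ by $(8\eta+2)|J|\le3|J|$.

Write $A=A(J)$. At most $s(J)$ active ancestors are contained in $A$. Suppose that an ancestor $K\subseteq M$ properly contains $A$. Then $A$ is in the calm tree and has $J$ in a middle quarter, so $K$ shares no end with $J$.

Let $x,x'$ be the first and last quiet regions of $A$. At most $\eta|A|$ regions of $A$ precede $x$, and at most that many follow $x'$. As $5\eta<1/4$, equation \eqref{e:displacement} shows that $\tau(x)$ lies to the left of $J$ and $\tau(x')$ to its right. Also $|q(x)-q(x')|\le2|A|$ by Lemma~\ref{l:rigid}(i).

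Let $K'$ be the half of $K$ containing $A$. If $x,x'$ share a $q$-interval of size $|K'|$, then they share a cell contained in $K'$. This cell is consecutive in $\tau$, so it contains every region with target in $J$, and $K$ is not active. Now $x,x'$ do not depend on $\theta'$, and $|K'|$ divides $N$. Hence $K$ is active for at most a fraction $2|A|/|K'|$ of the values of $\theta'$. These fractions sum to at most $4$.
\end{proof}

\begin{theorem}\label{thm:plan}
Let $(p,q)$ be oriented, with a guide of weight $D$. For each pair of shifts there are plans transforming $p$ into $\sigma$ and $q$ into $\sigma$, not depending on $t$, whose total weight averaged over the shifts is $O(N+D)$.
\end{theorem}
\begin{proof}
By symmetry we need only consider $p$. Define a recursive construction on an interval $I$ as follows.
\begin{itemize}
\item If $I$ is regular, split it for three levels. Sweep the eighth $M$ given by Lemma~\ref{l:frame}(ii), using a fitting rotation and its maximal rough intervals as leaves. Call the construction on these leaves and on the other seven eighths.
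\item If $I$ is neither regular nor a singleton, split it and call the construction on its halves.
\end{itemize}
If the root is rough, call the construction on the root. If it is calm, sweep it with $\tau=\sigma$, and call the construction on its maximal rough intervals. The intervals used do not depend on $\theta'$.

Let $U$ be the sum of $\omega(|I|)$ over the calls on regular intervals, and $V$ the sum over the other calls. An interval that is not regular is rough or has a rough descendant within three levels. Thus $V=O(N+D)$ by \eqref{e:rough}. A call on a regular interval arises either as a half in a non-regular call, or as one of seven eighths in a regular call. Therefore
\[
U\le V+\tfrac78U,
\]
and $U=O(N+D)$ as well.

By Lemma~\ref{l:merge}, the splits and closing exchanges have weight $O(U+V)$, apart from terms $\Phi_K(K)$. Here we use the fact that a sweep of the root has no closing exchange. By Lemmas~\ref{l:frame} and~\ref{l:active}, every sweep satisfies the hypotheses of Lemma~\ref{l:sweep}. An interval $K$ contributes $\Phi_K(K)$ only once in the whole plan, either in a split or in one sweep. These terms total $O(D)$ by Lemma~\ref{l:entropy}.

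Each rough interval is a leaf at most once. After averaging over $\theta'$ by Lemma~\ref{l:active}, it remains to bound the average over $\theta$ of
\begin{equation}\label{e:last}
\sum_{\text{rough }J\text{ in the root}}(1+s(J))\,\omega(|J|).
\end{equation}

Fix a region $x$ and a level $k$. Let $s_k(x)=s(J)$, where $J$ is the interval of level $k$ containing $x$, and put $s_k(x)=0$ if $J$ is not contained in the root. If $s_k(x)>r\ge1$, then $k+r\le L$ and the binary digits $k,\dots,k+r-1$ of $p(x)+\theta$ are all equal. The digits $0,\dots,L-1$ are independent and uniform, so this has probability at most $2^{1-r}$. Thus $s_k(x)$ has bounded mean.

A rough interval of level $k\ge1$ has more than $\eta2^k$ regions that are not $k$-quiet. So \eqref{e:last} is at most
\[
\sum_{-N<p(x)<2N}(1+s_0(x))+\frac1\eta\sum_{k\ge1}\ \sum_{x\text{ not $k$-quiet}}g(2^k)(1+s_k(x)).
\]
Neither range of summation depends on $\theta$. By Lemma~\ref{l:quiet}, the average is $O(N+D)$.
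\end{proof}

\section{Computational implementation}\label{s:implementation}

The plans of Theorem~\ref{thm:plan} depend on the guide, but a cheapest plan can be found without it. Fix a standard weight and the shifts. Let $f(M)$ be the least weight of a plan for $M$, and compute these values in order of increasing size, starting from $f=0$ on singletons.

If $M$ has halves $M_1,M_2$, the best split has weight $f(M_1)+f(M_2)$ plus the weight of the merge. To find the best sweep, take each of the $|M|$ rotations $\tau$ in turn. For intervals $K\subsetneq M$ with halves $K_1,K_2$, compute
\[
F(K)=\min\bigl\{f(K)+\gamma(M,\tau,K),\ F(K_1)+F(K_2)\bigr\},
\]
omitting the second option for singletons. By \eqref{e:additive}, the best plan ending in a sweep with rotation $\tau$ has weight $F(M_1)+F(M_2)$ plus that of the closing exchange. The least of these alternatives is $f(M)$. The computation takes polynomial time and also yields the plan.

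The complete algorithm has four steps.
\begin{enumerate}
\item Cut the genomes at every gap that has the same set of regions to its left in $p$ and in $q$. Treat each piece with at least two regions separately, as follows.
\item Pad the piece, and transform $p$ into $p'$ by Lemma~\ref{l:orient}(i).
\item For each of the $N^2$ pairs of shifts, form $\sigma$ from $(p',q)$. Find cheapest plans from $p'$ to $\sigma$ and from $q$ to $\sigma$.
\item Take the shifts with the least total. Output step 2, then the first plan, then the second plan backwards, and delete the padding.
\end{enumerate}

\begin{proposition}\label{p:standard}
For every standard weight $\omega$ and unsigned linear arrangements $p,q$, this algorithm returns a scenario of weight $O(d_\omega(p,q))$.
\end{proposition}
\begin{proof}
Restricting a scenario to each piece divides the length of each inversion among the pieces. Since $\omega$ is superadditive, the distances of the pieces sum to at most $d_\omega(p,q)$. We may thus assume that there is just one piece, of size $n\ge2$. Every internal gap must then lie inside some inversion of any scenario, so the total length is at least $n$, and
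\[
d:=d_\omega(p,q)\ge n\,\omega(1).
\]

Write $\omega=\sum_tc_t\omega_t$, so that $\omega(1)=\sum_tc_t$. The constructions of Section~\ref{s:main} do not depend on $t$, and we may add their bounds with coefficients $c_t$. Taking an optimal scenario as guide, step 2 has weight $O(N\omega(1)+d)=O(d)$. Undoing step 2 and then following the optimal scenario gives a guide for $(p',q)$ of weight $O(d)$. By Theorem~\ref{thm:plan}, some pair of shifts admits plans of total weight $O(d)$, and those found in step 3 are no heavier.
\end{proof}

\section{The general weighted model}\label{s:general}

A superadditive weight may be so large on long inversions that it is cheaper to imitate them by short ones. Once this is taken into account, the weight becomes standard. The decomposition of a concave function used below is familiar from network design \citep{GE}.

\begin{lemma}\label{l:standard}
From a superadditive weight $\omega$ one can compute a standard weight $\omega^*$ such that, for $2\le\ell\le n$, one has $\omega^*(\ell)\le2\omega(\ell)$, and an inversion of length $\ell$ can be carried out by an explicit scenario of $\omega$-weight $O(\omega^*(\ell))$.
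\end{lemma}
\begin{proof}
Put $G(0)=0$, and for $1\le\ell\le n$ put
\[
G(\ell)=\min_{2\le k\le n}\frac{\omega(k)}k\Bigl(1+\frac\ell k\Bigr).
\]
A minimum of positive increasing affine functions is increasing and concave, and lowering the value at $0$ preserves this. So the increments $\delta_\ell=G(\ell)-G(\ell-1)$ are non-negative and non-increasing. With $c_t=\delta_t-\delta_{t+1}$ for $t<n$ and $c_n=\delta_n$, we have $G(\ell)=\sum_tc_t\min(\ell,t)$. Let $\omega^*=\sum_tc_t\omega_t$, so that $\omega^*(\ell)=\ell G(\ell)$ for $\ell\le n$. Taking $k=\ell$ gives $\omega^*(\ell)\le2\omega(\ell)$.

Now let $k$ attain the minimum for $\ell$. If $k\ge\ell$, then
\[
\omega(k)\ge\lfloor k/\ell\rfloor\,\omega(\ell)\ge\frac{k}{2\ell}\,\omega(\ell).
\]
Hence $\omega(\ell)\le2\omega^*(\ell)$, and we perform the inversion directly. If $k<\ell$, cut the segment into $O(\ell/k)$ blocks of at most $\lfloor k/2\rfloor$ regions. Reverse the order of the blocks by exchanges of neighbours, and then invert each block. The weight is $O(\ell^2\omega(k)/k^2)=O(\omega^*(\ell))$.
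\end{proof}

\begin{theorem}\label{thm:main}
There are an absolute constant $C$ and a deterministic polynomial-time algorithm with the following property. The input consists of two genomes on the same $n$ regions, linear or circular, signed or unsigned, and a superadditive weight $\omega(1),\dots,\omega(n)$ with rational or infinite values. The output is a scenario between the genomes whose weight is at most $C$ times their weighted inversion distance.
\end{theorem}
\begin{proof}
For unsigned linear genomes, inversions of length one can be discarded, so $d_{\omega^*}\le2d_\omega$. Apply Proposition~\ref{p:standard} to $\omega^*$, and replace each inversion by the scenario of Lemma~\ref{l:standard}.

For signed linear genomes, first run the unsigned algorithm. The unsigned distance is at most the signed distance $d$, so the result has weight $W=O(d)$. Then correct each wrong sign by an inversion of length one. A region needing correction has either been inverted by our scenario, or has different signs in the two inputs and so is inverted by every optimal scenario. As $\omega(\ell)\ge\ell\,\omega(1)$, the corrections have weight at most $W+d$.

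For circular genomes, apply the linear algorithm to all $2n^2$ choices of frame and cut, and keep the cheapest result. Each result is also a circular scenario, and Lemma~\ref{l:circle} gives the bound.
\end{proof}

\section{Discussion}

We have shown that the general weighted model described by \citet{EGTF} can be solved to within a constant factor whenever the weights are superadditive. For the weights $\ell^\alpha$ with $1\le\alpha<2$, this replaces the logarithmic ratio of \citet{Bender} by a constant. The constant does not depend on $\alpha$, nor on any upper limit imposed on the length.

The result also applies to weights that are within a bounded factor of a superadditive one. For example, if the probability of an inversion decays geometrically with its length, then its negative logarithm has the form $a+b\ell$. For $a\ge0$ and $b>0$, comparison with the weight $b\ell$ gives the ratio $C(1+a/b)$, whatever the number of regions.

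The constant obtained from our proof is large, and we have not attempted to optimize it or the running time. How closely the cheapest plan approaches the optimum on real genomes is an empirical question that we have not examined. Our method also says nothing about computing the distance exactly, or about the weights $\ell^\alpha$ with $0<\alpha<1$. In that range a long inversion costs less per region than a short one, so the estimate of Lemma~\ref{l:quiet} fails and a different normal form seems to be needed.

\end{document}
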